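\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}

\begin{document}

\title[Fundamental groups of Cantor minimal systems]{Fundamental groups of Cantor minimal systems of amenable groups and of free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nawata computed the fundamental group of a uniquely ergodic free Cantor minimal $G$-system when $G$ is finitely generated abelian. We prove his formula for every countable amenable group $G$. Hence the fundamental groups of such systems are exactly the groups of positive units of countable unital subrings of $\R$. In contrast, we show that every countable subgroup of $\R_+^\times$ is the fundamental group of a uniquely ergodic free Cantor minimal $\mathbb{F}_\infty$-system. Our method also shows that a free Cantor minimal system of an amenable group is orbit equivalent to a $\Z$-system if and only if it embeds continuously into $E_0$. This extends the Giordano--Matui--Putnam--Skau classification to abelian, nilpotent and polycyclic groups, among others.
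\end{abstract}
\maketitle

\section{Introduction}
The fundamental group of a $\mathrm{II}_1$ factor, due to Murray and von Neumann \cite{MN}, records which amplifications of the factor are isomorphic to it. The same definition applies to the orbit equivalence relation of a free ergodic probability measure preserving action. There the fundamental group is $\R_+^\times$ for infinite amenable groups \cite{CFW}, and it is trivial for non-abelian free groups of finite rank \cite{G}. Popa and Vaes \cite{PV} showed that for $\mathbb{F}_\infty$ it can be any countable subgroup of $\R_+^\times$, as well as many uncountable ones. A version for $C^*$-algebras was studied by Nawata and Watatani \cite{NW}.

Nawata \cite{N} carried the notion over to topological dynamics. Let $\varphi$ be a free minimal action of a countable group $G$ on a Cantor set $X$, with a unique invariant probability measure $\mu$ and orbit equivalence relation $\cR_{G,\varphi}$. The fundamental group $\cF(\cR_{G,\varphi})$ consists of the measures of those clopen subsets of $X\times\{1,\dots,n\}$ on which the amplified relation is topologically orbit equivalent to $\cR_{G,\varphi}$. Put
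$$
E(\cR_{G,\varphi})=\Big\{\int_X f\,d\mu : f\in C(X,\Z)\Big\},\qquad IM_+(E)=\{t>0: tE=E\}.
$$
Nawata proved that $\cF(\cR_{G,\varphi})$ is a subgroup of the countable group $IM_+(E(\cR_{G,\varphi}))$, and that
\begin{equation}\label{eq:main}
\cF(\cR_{G,\varphi})=IM_+(E(\cR_{G,\varphi}))
\end{equation}
if $G$ is finitely generated abelian. His proof of \eqref{eq:main} rests on the theorem of Giordano, Matui, Putnam and Skau \cite{GMPS1,GMPS2} that such systems are orbit equivalent to $\Z$-systems. Whether that theorem holds for all amenable groups is a well-known open problem. Recently Glasner and Liu \cite{GL} proved that free Cantor actions of amenable groups are almost finite, and that in the minimal case there is a minimal homeomorphism with the same invariant measures. Elliott and Niu \cite{EN} obtained orbit equivalences with $\Z$-systems after discarding sets that are null for all invariant measures. Neither result gives a topological orbit equivalence.

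In this paper we prove \eqref{eq:main} for every countable amenable group (Theorem \ref{thm:amenable}). We do this without deciding whether $\cR_{G,\varphi}$ is orbit equivalent to a $\Z$-system. By almost finiteness, $\cR_{G,\varphi}$ is generated by an AF relation together with the restriction of $\cR_{G,\varphi}$ to a closed null set. We rescale the former and leave the latter alone. The splitting and absorption theorems of \cite{GPS2,Ma} (see also \cite{Me}) require the null set to be \'etale, and almost finiteness does not provide this. The main step is to remove that hypothesis.

We also determine which groups occur when $G$ is arbitrary: every countable subgroup of $\R_+^\times$ is the fundamental group of a uniquely ergodic free Cantor minimal $\mathbb{F}_\infty$-system (Theorem \ref{thm:free}). Thus countability is the only restriction in general. For instance $\{9^n:n\in\Z\}$, which was excluded in \cite{N} for finitely generated abelian groups, occurs for $\mathbb{F}_\infty$ and for no amenable group.

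Our method gives new cases of the classification itself. We show that a free Cantor minimal system of an amenable group is orbit equivalent to a $\Z$-system if and only if it embeds continuously into the relation $E_0$ of eventual equality on $\{0,1\}^\N$ (Theorem \ref{thm:E0}). Using the work of Conley, Jackson, Marks, Seward and Tucker-Drob \cite{CJMST}, we verify this condition for all locally virtually polycyclic groups, for $BS(1,2)$ and for the lamplighter group (Corollary \ref{cor:dad}). The nilpotent case was left open by Schneider and Seward \cite{SS}. Note that we do not know whether the condition holds for all amenable groups. This is a continuous form of Weiss's question on hyperfiniteness. As in \cite{N}, we consider only free actions.

In Section \ref{sec:examples} we compute some examples.

\section{Cantor minimal systems}\label{sec:prelim}
In this section we fix notation and state the results that we quote. A \textit{Cantor minimal $G$-system} is a free minimal action $\varphi$ of a countable group $G$ on a Cantor set $X$. We write $gx$ for $\varphi_g(x)$, and give $\cR_{G,\varphi}=\{(x,gx):x\in X,\ g\in G\}$ the topology of $G\times X$. A map $c:X\to X$ is called \textit{local} if $c(x)=g(x)x$ for a locally constant map $g:X\to G$. When a linear order on $X$ is needed, we use the lexicographic order of $\{0,1\}^\N\cong X$. By freeness, the conditions $gx<g'x$ and $c(gx)=c(g'x)$, with $c$ local, define clopen sets.

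Let $\cR$ be a countable Borel equivalence relation on $X$. We write $\cR[A]$ for the saturation of a set $A$, $\cR|_A$ for the restriction to $A$, and $\cR\vee\cS$ for the equivalence relation generated by $\cR$ and $\cS$. An \textit{orbit equivalence} is a homeomorphism carrying one relation onto another, and we write $\cR_1\sim\cR_2$ if one exists. Let $M(\cR)$ be the set of probability measures preserved by all Borel partial bijections with graph in $\cR$. A closed set is \textit{$\cR$-thin} if it is null for every $\mu\in M(\cR)$. Let $D_m(\cR)$ be the quotient of $C(X,\Z)$ by the functions whose integral vanishes for all $\mu\in M(\cR)$, with the image of the non-negative functions as positive cone. For a clopen set $U$ put
$$
\mathcal{D}(\cR,U)=(D_m(\cR),D_m(\cR)^+,[1_U]),\qquad \mathcal{D}(\cR)=\mathcal{D}(\cR,X).
$$
The triple $\mathcal{D}(\cR)$ depends only on $M(\cR)$ and is an invariant of orbit equivalence.

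Let $\cR^n$ be the pull-back of $\cR$ to $X\times\{1,\dots,n\}$, and let $\delta$ be the counting measure. If $\cR=\cR_{G,\varphi}$ is minimal and $M(\cR)=\{\mu\}$, then
$$
\cF(\cR)=\{\mu\times\delta(U): n\in\N,\ U\subseteq X\times\{1,\dots,n\}\text{ clopen},\ \cR^n|_U\sim\cR\}
$$
is a countable subgroup of $\R_+^\times$ \cite[Theorem 4.1]{N}.

An \'etale equivalence relation $\cQ$ is \textit{AF} if it is an increasing union of compact open subrelations $\cQ_n$. Every AF relation on $X$ is isomorphic to the tail relation of a Bratteli diagram, and open subrelations of AF relations are AF \cite[Theorem 3.9, Proposition 3.12]{GPS2}. For any points $x_n$, each weak$^*$ limit point of the uniform measures on $\cQ_n[x_n]$ lies in $M(\cQ)$. In particular the closure of every class carries an invariant measure, so that
\begin{equation}\label{eq:minimal}
\cQ\text{ is minimal if and only if every }\mu\in M(\cQ)\text{ has full support.}
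\end{equation}
Let $\cR$ be a minimal AF relation or a Cantor minimal $G$-system, and $U$ a non-empty clopen set. Then $M(\cR|_U)$ consists of the normalized restrictions of the members of $M(\cR)$, and $\mathcal{D}(\cR|_U)\cong\mathcal{D}(\cR,U)$; see \cite[Proposition 2.3]{N}, whose argument covers both cases. If $\cR$ is minimal AF, then so is $\cR|_U$. A closed set $Y$ is \textit{$\cQ$-\'etale} if $\cQ|_Y$ is \'etale in the relative topology.

\begin{thm}[Giordano, Putnam and Skau]\label{thm:GPS}
All relations below are on Cantor sets.

(i) Two minimal AF relations $\cQ_1,\cQ_2$ are orbit equivalent if and only if $\mathcal{D}(\cQ_1)\cong\mathcal{D}(\cQ_2)$ (\cite{GPS1}; see also \cite[Theorem 2.5]{GMPS2}).

(ii) Every minimal AF relation is orbit equivalent to a Cantor minimal $\Z$-system, and conversely (\cite{GPS1,GPS2}).

(iii) Let $\cQ$ be minimal AF, and let $Y_1,Y_2$ be closed, $\cQ$-\'etale and $\cQ$-thin. Every homeomorphism $Y_1\to Y_2$ that implements an isomorphism of \'etale relations $\cQ|_{Y_1}\cong\cQ|_{Y_2}$ extends to an automorphism of $\cQ$ (\cite[Lemma 4.15]{GPS2}).
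\end{thm}

The next theorem says that free Cantor actions of amenable groups are almost finite. We state it in the form given by \cite[Theorem 10.2]{K}.

\begin{thm}[Glasner and Liu \cite{GL}]\label{thm:GL}
Let $\varphi$ be a free action of a countably infinite amenable group $G$ on a Cantor set. For every finite $F\subseteq G$ and $\varepsilon>0$ there is a compact open subrelation of $\cR_{G,\varphi}$, defined on the whole space, all of whose classes $C$ satisfy $|FC\setminus C|<\varepsilon|C|$.
\end{thm}

In this generality the source is a recent preprint. The theorem was known earlier for groups of locally subexponential growth \cite{DZ}, for elementary amenable groups \cite{KN}, and under the hypothesis of Corollary \ref{cor:dad} \cite[Theorem 1.4]{CJMST}. It is not used in Sections \ref{sec:split} and \ref{sec:free}.

\section{An analogue of Matui's splitting theorem}\label{sec:split}
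For $\cQ$-\'etale sets $Y$, the following lemma is contained in Matui's splitting theorem \cite[Theorem 2.1]{Ma}. The device of assigning unused edges to the paths of $Y$ is taken from his proof. What replaces \'etaleness is the choice of a nearest point of $Y$ by means of an order on the diagram.

\begin{lem}\label{lem:split}
Let $\cQ$ be a minimal AF relation on a Cantor set $X$ and $Y$ a closed $\cQ$-thin set. Then there is a minimal open subrelation $\cS\subseteq\cQ$ such that $\cS|_Y$ is the diagonal, $\cQ=\cS\vee\cQ|_Y$ and $M(\cS)=M(\cQ)$.
\end{lem}
\begin{proof}
Realize $X$ as the path space of a Bratteli diagram, so that $\cQ$ is the union of the relations $\cQ_n=\{(x,x'):x_k=x'_k\text{ for all }k>n\}$, $n\geq0$. If $p$ is a path from the root to the vertex through which $x$ passes at level $n$, put $p*x=(p,x_{n+1},x_{n+2},\dots)$. For a vertex $w$, let $h(w)$ be the number of paths from the root to $w$, and let $Y(w)$ be the set of those that are initial segments of points of $Y$.

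The maximum of $|Y(w)|/h(w)$ over the vertices of level $n$ tends to $0$. Otherwise a limit of uniform measures on $\cQ_n$-classes would give mass at least some $\varepsilon>0$ to every clopen neighbourhood of $Y$, contrary to thinness. The number of paths from level $k$ to $w$ is at least $h(w)/\max_v h(v)$, where $v$ runs over level $k$. So after telescoping, every vertex $w$ other than the root receives at least $2|Y(w)|$ edges. We can therefore assign injectively to each $p\in Y(w)$ an edge $e(p)$ that ends at $w$ and lies on no path in $Y$. Call the edges $e(p)$ \textit{spare}.

Order linearly the edges ending at each vertex. Order each $\cQ_n$-class by comparing two paths at the last place where they differ. For $k\leq n$, the $\cQ_k$-classes are then intervals of the $\cQ_n$-classes. For $x\in\cQ[Y]$ put
$$
j(x)=\min\{n:\cQ_n[x]\cap Y\neq\emptyset\},\qquad m(x)=\min(\cQ_{j(x)}[x]\cap Y).
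$$
If $j(x)\geq1$ and $x_{j(x)}$ is a spare edge $e(p)$, put $x^*=p*x$. Otherwise put $x^*=x$. In the first case $j(x^*)\leq j(x)$ and $p$ contains no spare edge, so $x^{**}=x^*$ in both cases. Put $r(x)=m(x^*)$. Then $r(x)=r(x^*)\in Y\cap\cQ[x]$, and $r$ is the identity on $Y$. Define
$$
\cS=\cQ|_{X\setminus\cQ[Y]}\cup\{(x,x')\in\cQ[Y]\times\cQ[Y]:r(x)=r(x')\}.
$$
This is a subrelation of $\cQ$, its restriction to $Y$ is the diagonal, and $\cQ=\cS\vee\cQ|_Y$. Moreover
\begin{equation}\label{eq:far}
x\notin\cQ_n[Y]\quad\Longrightarrow\quad\cQ_n[x]\subseteq\cS[x].
\end{equation}
This is clear if $x\notin\cQ[Y]$. Otherwise all points of $\cQ_n[x]$ have the same value $j>n$ and the same edges from the $j$-th on, and these data determine $r$.

We show that $\cS$ is open. Its interior $\cS^\circ$ in $\cQ$ is an equivalence relation. Since each $\cQ_n[Y]$ is closed, \eqref{eq:far} shows that $\cS^\circ$ contains $\cQ|_{X\setminus\cQ[Y]}$. It remains to prove $(x,r(x))\in\cS^\circ$ for $x\in\cQ[Y]$, and this is trivial for $x\in Y$. Let $n=j(x)\geq1$. Every $z$ close to $x$ has the same first $n$ edges as $x$ and lies outside $\cQ_{n-1}[Y]$. If $z\notin\cQ_n[Y]$, then $z$ is $\cS$-equivalent to all of $\cQ_n[z]$. So only the points $z$ with $j(z)=n$ need to be considered.

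If $x_n=e(p)$, then $z^*=p*z$ for these $z$, and hence $(x,x^*)\in\cS^\circ$. Replacing $x$ by $x^*$, we are reduced to the case where $x_n$ is not spare. Write $r(x)=m(x)=q*x$ with $q$ of length $n$. For each of the finitely many paths $q'$ with $q'*x<q*x$ we have $q'*x\notin Y$, and so $q'*z\notin Y$ when $z$ is close to $x$. Put $v=q*z$ and $u=r(z)=m(z)$. Then $v\leq u$. We have $j(v)\leq n$, and $q$ contains no spare edge, so $r(v)=m(v)$. As $u$ is the least point of $\cQ_n[z]\cap Y$,
$$
v\leq u\leq m(v).
$$
The interval $\cQ_{j(v)}[v]$ contains $v$ and $m(v)$, and hence contains $u$. Thus $m(v)=u$, that is, $(z,q*z)\in\cS$. This proves that $\cS$ is open, and so AF.

Every $\cS$-class is infinite. This is clear outside $\cQ[Y]$. For $y\in Y$ and $n\geq1$, a point $x\in\cQ_n[y]$ with $x_n=e(y_1,\dots,y_n)$ satisfies $j(x)=n$ and $x^*=y$, so $\cS[y]$ is infinite too. Let $\nu\in M(\cS)$, and write $\cS$ as an increasing union of compact open subrelations $\cS_k$. Since $Y$ meets each class at most once,
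$$
\int_Y|\cS_k[y]|\,d\nu(y)=\nu(\cS_k[Y])\leq1 .
$$
Letting $k\to\infty$ gives $\nu(Y)=0$. Hence $\cQ[Y]=\cS[Y]$ is $\nu$-null. Off this set $\cS$ and $\cQ$ agree, so $\nu\in M(\cQ)$. Thus $M(\cS)=M(\cQ)$, and $\cS$ is minimal by \eqref{eq:minimal}.
\end{proof}

In the next theorem nothing is assumed about the structure of the relations $\cR_i|_{Y_i}$.

\begin{thm}\label{thm:extension}
For $i=1,2$, let $\cR_i$ be an equivalence relation on a Cantor set $X_i$. Suppose that $\cR_i=\cQ_i\vee\cR_i|_{Y_i}$, where $\cQ_i$ is a minimal AF relation and $Y_i$ is closed and $\cQ_i$-thin. If $\mathcal{D}(\cQ_1)\cong\mathcal{D}(\cQ_2)$, then every orbit equivalence $f$ from $\cR_1|_{Y_1}$ to $\cR_2|_{Y_2}$ extends to an orbit equivalence from $\cR_1$ to $\cR_2$.
\end{thm}
\begin{proof}
Let $\cS_i\subseteq\cQ_i$ be given by Lemma \ref{lem:split}. Then $\cR_i=\cS_i\vee\cR_i|_{Y_i}$ and $\mathcal{D}(\cS_i)=\mathcal{D}(\cQ_i)$. By Theorem \ref{thm:GPS} (i) there is an orbit equivalence $F_0$ from $\cS_1$ to $\cS_2$. The closed sets $F_0(Y_1)$ and $Y_2$ are $\cS_2$-thin. The restriction of $\cS_2$ to either of them is the diagonal, so they are $\cS_2$-\'etale. By Theorem \ref{thm:GPS} (iii), $f\circ F_0^{-1}:F_0(Y_1)\to Y_2$ extends to an automorphism $F_1$ of $\cS_2$. Then $F_1\circ F_0$ extends $f$ and carries $\cS_1$ onto $\cS_2$. Therefore it carries $\cR_1$ onto $\cR_2$.
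\end{proof}

\section{Fundamental group for amenable groups}\label{sec:amenable}
We first put $\cR_{G,\varphi}$ in the form required by Theorem \ref{thm:extension}. As in \cite{GMPS1,GMPS2}, the AF subrelation comes from nested tilings.

\begin{pro}\label{pro:core}
Let $\cR=\cR_{G,\varphi}$ be a Cantor minimal system with $G$ amenable. There is a minimal open AF subrelation $\cQ\subseteq\cR$ with $M(\cQ)=M(\cR)$ and the following property. Every non-empty clopen set $W$ contains a closed $\cQ$-thin set $Y$ such that $x,x'\in\cQ[Y]$ whenever $(x,x')\in\cR\setminus\cQ$. In particular $\cR=\cQ\vee\cR|_Y$.
\end{pro}
\begin{proof}
We claim that the subrelation in Theorem \ref{thm:GL} can be chosen to contain a given compact open subrelation $\cL$. Assume $1\in F$. Take a finite symmetric set $D\ni1$ with $\cL[x]\subseteq Dx$ for all $x$, and let $b$ be the local map $x\mapsto\min\cL[x]$. Take a compact open subrelation $\cL''$ whose classes satisfy $|FDC\setminus C|<\eta|C|$. Then $\cL'=(b\times b)^{-1}(\cL'')$ is compact open and contains $\cL$. Each of its classes has the form $C'=b^{-1}(C)$ for an $\cL''$-class $C$. We have $C'\subseteq DC$ and $C\setminus C'\subseteq D(DC\setminus C)$. Hence
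$$
|FC'\setminus C'|\leq(1+|D|)\eta|C|,\qquad |C'|\geq(1-|D|\eta)|C|,
$$
and the claim follows by taking $\eta$ small.

So there are compact open subrelations $\cL_1\subseteq\cL_2\subseteq\cdots$ such that, for each $g\in G$, the maximum of $|gC\setminus C|/|C|$ over the $\cL_n$-classes tends to $0$. Put $\cQ=\bigcup_n\cL_n$ and $Z_g=\{x:(x,gx)\notin\cQ\}$. The set $Z_g$ is closed, and $gZ_g=Z_{g^{-1}}$. For $\nu\in M(\cQ)$, the number $\nu(Z_g)$ is bounded by each of these maxima, so it is $0$. It follows that $\nu$ is $G$-invariant. Thus $M(\cQ)=M(\cR)$, and $\cQ$ is minimal by \eqref{eq:minimal}.

Write $G=\{g_1,g_2,\dots\}$, and take clopen sets $W_n\subseteq W$ decreasing to a point $x_0$. By minimality and compactness there is $k_n$ with $\cL_{k_n}[W_n]=X$. The set
$$
Y=\{x_0\}\cup\bigcup_n\big(W_n\cap\cL_{k_n}[Z_{g_n}]\big)
$$
is closed and $\cQ$-thin, and $\cQ[Y]$ contains every $Z_g$. If $(x,gx)\notin\cQ$, then $x\in Z_g$ and $gx\in Z_{g^{-1}}$.
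\end{proof}

The following theorem does not need unique ergodicity.

\begin{thm}\label{thm:corners}
Let $\cR=\cR_{G,\varphi}$ be a Cantor minimal system with $G$ amenable, and let $U,V$ be non-empty clopen subsets of $X\times\{1,\dots,n\}$. Then $\cR^n|_U\sim\cR^n|_V$ if and only if $\mathcal{D}(\cR^n,U)\cong\mathcal{D}(\cR^n,V)$.
\end{thm}
\begin{proof}
Since $\cR^n$ is a Cantor minimal $G\times\Z/n\Z$-system, we may assume $n=1$. The condition is necessary because $\mathcal{D}(\cR|_U)\cong\mathcal{D}(\cR,U)$.

Conversely, assume the condition and let $\cQ$ be as in Proposition \ref{pro:core}. Then $\mathcal{D}(\cQ|_U)\cong\mathcal{D}(\cQ|_V)$. As $\cQ$ is minimal and open, there are $g\in G$ and a non-empty clopen set $W\subseteq U$ such that $gW\subseteq V$ and $(x,gx)\in\cQ$ for $x\in W$. Take $Y\subseteq W$ as in the proposition. Since $\cQ[gY]=\cQ[Y]$,
$$
\cR|_U=\cQ|_U\vee\cR|_Y,\qquad\cR|_V=\cQ|_V\vee\cR|_{gY}.
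$$
The sets $Y$ and $gY$ are thin for $\cQ|_U$ and $\cQ|_V$ respectively, and $g$ is an orbit equivalence from $\cR|_Y$ to $\cR|_{gY}$. Theorem \ref{thm:extension} now gives $\cR|_U\sim\cR|_V$.
\end{proof}

\begin{thm}\label{thm:amenable}
Let $\cR_{G,\varphi}$ be a uniquely ergodic Cantor minimal system, where $G$ is any countable amenable group. Then
$$
\cF(\cR_{G,\varphi})=IM_+(E(\cR_{G,\varphi})).
$$
\end{thm}
\begin{proof}
Put $\cR=\cR_{G,\varphi}$ and $E=E(\cR)$, and let $\cQ=\bigcup_k\cL_k$ be as above. Suppose that $f\in C(X,\Z)$ and $0<\int f\,d\mu<1$. Since $M(\cQ)=\{\mu\}$, the averages of $f$ over the $\cL_k$-classes converge uniformly to $\int f\,d\mu$. So for large $k$, every $\cL_k$-class $C$ satisfies $0<\sum_Cf<|C|$. Taking the first $\sum_Cf$ points of each class gives a clopen set of measure $\int f\,d\mu$.

Hence every positive $\lambda\in E$ is the measure of a clopen set $U\subseteq X\times\{1,\dots,n\}$ for some $n$, and integration identifies the ordered group $D_m(\cR^n)$ with $E\subseteq\R$. By Theorem \ref{thm:corners} with $V=X\times\{1\}$, a clopen set $U$ of measure $\lambda$ satisfies $\cR^n|_U\sim\cR$ if and only if some order automorphism of $E$ sends $1$ to $\lambda$. An order automorphism of a subgroup of $\R$ is multiplication by a positive number, so this means $\lambda E=E$.
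\end{proof}

\begin{cor}\label{cor:ring}
A subgroup of $\R_+^\times$ is the fundamental group of a uniquely ergodic Cantor minimal system of some amenable group if and only if it is the group of positive units of a countable unital subring of $\R$.
\end{cor}
\begin{proof}
The group $IM_+(E)$ consists of the positive units of the ring $\{t\in\R:tE\subseteq E\}$, which is contained in $E$ (compare \cite[Lemma 3.6]{NW}). All such groups are realized by $\Z$-systems \cite[Corollary 4.9]{N}.
\end{proof}

\section{Orbit equivalence to $\Z$-systems}\label{sec:E0}
We say that $\cR$ \textit{embeds continuously into $E_0$} if there is a continuous injection $\Phi:X\to\{0,1\}^\N$ such that $(x,y)\in\cR$ if and only if $\Phi(x)$ and $\Phi(y)$ are eventually equal. By coding letters as binary blocks, one may replace $\{0,1\}^\N$ by any countable product of finite sets.

\begin{thm}\label{thm:E0}
A Cantor minimal system $\cR=\cR_{G,\varphi}$ with $G$ amenable is orbit equivalent to a Cantor minimal $\Z$-system if and only if it embeds continuously into $E_0$.
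\end{thm}
\begin{proof}
The tail relation of a Bratteli diagram embeds continuously into $E_0$, so the condition is necessary by Theorem \ref{thm:GPS} (ii).

Conversely, let $\Phi$ be an embedding, and take $\cQ$ and $Y$ from Proposition \ref{pro:core}. Represent $\cQ$ by a Bratteli diagram, telescoped so that any two vertices of consecutive levels are joined by at least four edges. Choose a vertex $v_n$ at each level and two edges from $v_{n-1}$ to $v_n$. This gives a continuous injection $\iota:\{0,1\}^\N\to X$ that carries $E_0$ onto the restriction of $\cQ$ to the image. The image is $\cQ$-thin, because it uses only $2^n$ of the at least $4^n$ paths to $v_n$. So $\iota\circ\Phi$ is an orbit equivalence from $\cR|_Y$ to the restriction of $\cQ$ to a closed $\cQ$-thin set. Theorem \ref{thm:extension}, with $\cR_1=\cR$ and $\cR_2=\cQ_1=\cQ_2=\cQ$, gives $\cR\sim\cQ$. Now apply Theorem \ref{thm:GPS} (ii).
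\end{proof}

Continuous embeddings into $E_0$ are known for free actions of locally nilpotent groups \cite[Theorem 1.2]{SS}, by an extension of the orthogonal marker method of Gao and Jackson \cite{GJ}. To cover more groups we prove a clopen version of the union theorem of \cite{CJMST}. The strategy of correcting boundaries from large scales down to small ones comes from these papers.

Let $T\ni1$ be a finite symmetric subset of $G$. Components and diameters refer to the graph on $X$ with edges $(x,tx)$, $t\in T$. The action of $\langle T\rangle$ has \textit{dynamic asymptotic dimension} at most $d$ if, for every $s$, there is a clopen cover $V_0,\dots,V_d$ of $X$ such that the components of the sets $T^sV_j$ have uniformly bounded diameter. For free actions on a Cantor set this is equivalent to the definition in \cite{GWY}. We say that a map \textit{cuts} a set if it is not constant on it.

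\begin{lem}\label{lem:cuts}
Suppose that the action of $\langle T\rangle$ has dynamic asymptotic dimension at most $d$, and let $r,N\in\N$. There are $D$, $r'\geq r+D$, and a rule that assigns to any local maps $b_1,\dots,b_k$ local maps $p_1,\dots,p_k$, with the following properties.

(i) The map $p_n$ depends only on $b_1,\dots,b_{n-1}$, and $p_n(x)\in T^Dx$ for all $x$.

(ii) If every ball $T^{r'}x$ is cut by at most $N$ of the $b_n$, then every ball $T^rx$ is cut by at most $d$ of the $b_n\circ p_n$.
\end{lem}
\begin{proof}
Take a clopen cover $V_0,\dots,V_d$ and $D$ such that, with $W_j=T^{2rN}V_j$, the components of each $T^rW_j$ have diameter at most $D$. Put $r'=2rN+r+D$.

Suppose that $c_l=b_l\circ p_l$ is defined for $l<n$. Let $Z^n_j$ be the clopen set of those $x$ for which at least $j$ of $c_1,\dots,c_{n-1}$ cut $T^rx$, and put
$$
P^n_j=(W_j\cap Z^n_j)\setminus T^{2r}Z^n_{j+1}\qquad(0\leq j\leq d).
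$$
For $i<j$ we have $P^n_j\subseteq Z^n_{i+1}$, so the sets $T^rP^n_j$ are pairwise disjoint. Let $p_n$ send each component of each $T^rP^n_j$ to its least point and fix all other points. Then $p_n$ is local and satisfies (i). Moreover $c_n$ does not cut $T^rx$ if $x\in P^n_j$.

Suppose that more than $d$ of the $c_n$ cut $T^rx_0$. Choose $j$ with $x_0\in V_j$; then $x_0\in Z^{k+1}_{j+1}$. For $x\in Z^{k+1}_{j+1}$, let $n(x)$ be the index of the $(j+1)$-st map that cuts $T^rx$. Then $x\in Z^{n(x)}_j\setminus P^{n(x)}_j$. So if $x\in W_j$, there is $x'\in T^{2r}x\cap Z_{j+1}^{n(x)}$, and $n(x')<n(x)$. Starting from $x_0$, we obtain points $x_i\in T^{2ri}x_0\subseteq W_j$, $0\leq i\leq N$, with $n(x_0)>\dots>n(x_N)$. Each $b_{n(x_i)}$ cuts $T^{r+D}x_i\subseteq T^{r'}x_0$. Hence $N+1$ of the $b_n$ cut $T^{r'}x_0$. This proves (ii).
\end{proof}

\begin{pro}\label{pro:embed}
Let $\varphi$ be a free action of a countable group $G$ on $X$. If every finitely generated subgroup acts with finite dynamic asymptotic dimension, then $\cR_{G,\varphi}$ embeds continuously into $E_0$.
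\end{pro}
\begin{proof}
Let $1\in T_1\subseteq T_2\subseteq\cdots$ be finite symmetric sets with union $G$, and let $d_m$ be the dimension of the action of $\langle T_m\rangle$. Put $r_1=1$. Given $r_m$, apply Lemma \ref{lem:cuts} to $T_m$ with $r=r_m$ and $N=d_{m+1}+1$, and call the resulting numbers $D_m$ and $r_{m+1}$. Define local maps $c^m_n$ by
$$
c^{n+1}_n=\mathrm{id},\qquad c^m_n=c^{m+1}_n\circ p^m_n\quad(1\leq m\leq n),
$$
where $(p^m_n)_{n\geq m}$ is assigned to $(c^{m+1}_n)_{n\geq m}$ by the $m$-th rule. By part (i) of the lemma, this is a valid recursion on $n$.

For every $k$, each ball $T_m^{r_m}x$ is cut by at most $d_m$ of $c^m_m,\dots,c^m_k$. This is vacuous for $m=k+1$. It passes from $m+1$ to $m$ by part (ii) of the lemma, since $c^{m+1}_m$ contributes at most one further cut.

Put $c_n=c^1_n$ and $c_0=\mathrm{id}$. Let $y\in T_mx$ and $n\geq m$. Since $r_m\geq1+D_1+\dots+D_{m-1}$, the map $p^{m-1}_n\circ\dots\circ p^1_n$ sends both $x$ and $y$ into $T_m^{r_m}x$. Therefore $c_n(x)=c_n(y)$ for all but finitely many $n$.

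Define locally constant maps $g_n:X\to G$ by $c_{n-1}(x)=g_n(x)c_n(x)$. Fix a metric on $X$. Choose a finite clopen partition $\mathcal{P}_n$ whose atoms are mapped to sets of metric diameter less than $1/n$ by each of the finitely many elements $g_{k+1}(x)\cdots g_n(x)$, where $0\leq k<n$ and $x\in X$. Let $\Phi(x)_n$ be the pair consisting of $g_n(x)$ and the atom of $\mathcal{P}_n$ containing $c_n(x)$. Then $\Phi$ is a continuous map into a product of finite sets, and points of the same orbit have eventually equal images. If $\Phi(x)_n=\Phi(y)_n$ for all $n>k$, then $c_k(x)$ and $c_k(y)$ are at distance less than $1/n$ for all $n>k$, so they are equal. Thus $x$ and $y$ lie in the same orbit. The case $k=0$ shows that $\Phi$ is injective.
\end{proof}

\begin{cor}\label{cor:dad}
Let $\cR_{G,\varphi}$ be a Cantor minimal system with $G$ amenable, and suppose that every finitely generated subgroup acts with finite dynamic asymptotic dimension. Then $\cR_{G,\varphi}$ is orbit equivalent to a Cantor minimal $\Z$-system, and $\mathcal{D}(\cR_{G,\varphi})$ is a complete invariant of orbit equivalence among such systems.
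\end{cor}
\begin{proof}
Combine Proposition \ref{pro:embed}, Theorem \ref{thm:E0} and Theorem \ref{thm:GPS}.
\end{proof}

By \cite[Theorem 1.3, Lemma 2.1]{CJMST}, every free Cantor action of $(\Z/2\Z)\wr\Z$, or of a virtually solvable group of finite Pr\"ufer rank, has finite dynamic asymptotic dimension. So the corollary applies to all Cantor minimal systems of the lamplighter group, of $BS(1,2)$, and of any countable group whose finitely generated subgroups are virtually polycyclic.

\section{Fundamental group for $\mathbb{F}_\infty$}\label{sec:free}
In this section we fix a countable subfield $E$ of $\R$ and a subgroup $H$ of $E\cap\R_+^\times$. We follow the plan of Popa and Vaes \cite{PV}. We take the product of a rigid action with an infinite measure preserving action whose centralizer scales the measure by $H$, and restrict it to a set of finite measure. To make the result free at every point, minimal and uniquely ergodic, we use a profinite action as the rigid factor.

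We begin with the second factor. By an \textit{interval} we mean a non-empty set $[a,b)\subseteq[0,1)$ with $a,b\in E$. Let $\Sigma$ be the Stone space of the Boolean algebra generated by the intervals. It is a Cantor set and carries Lebesgue measure $|\cdot|$. Put $Y=\Sigma\times H$ and $\nu(A\times\{h\})=h|A|$. Let $I,J$ be disjoint intervals with $s=|J|/|I|\in H$, and let $\psi:I\to J$ be the increasing affine bijection. Let $\tau_{I,J}$ be the involution of $Y$ that exchanges $(z,h)$ and $(\psi z,h/s)$ for $z\in I$, $h\in H$, and fixes all other points. These involutions generate a countable group $\Lambda$ of homeomorphisms. It preserves $\nu$ and commutes with the maps $(z,h)\mapsto(z,ht)$, $t\in H$.

\begin{lem}\label{lem:Y}
(i) If $h,h'\in H$ and $\psi:I\to J$ is an affine bijection of intervals with slope $h/h'$, then the map $(z,h)\mapsto(\psi z,h')$ on $I\times\{h\}$ agrees locally with elements of $\Lambda$.

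(ii) The action of $\Lambda$ on $(Y,\nu)$ is minimal and ergodic.

(iii) If a Borel map $\beta:Y\to Y$ commutes with $\Lambda$ almost everywhere, then there is $t\in H$ such that $\beta(z,h)=(z,ht)$ almost everywhere.
\end{lem}
\begin{proof}
(i) For a short interval $I'\subseteq I$, take $I''$ of the same length disjoint from $I'\cup\psi I'$, and use $\tau_{I'',\psi I'}\circ\tau_{I',I''}$.

(ii) Minimality follows from (i). A finite measure on $\Sigma$ that gives equal mass to disjoint intervals of equal length is a multiple of Lebesgue measure. Together with (i), this shows that every $\Lambda$-invariant Radon measure on $Y$ is a multiple of $\nu$. Apply this to the restriction of $\nu$ to an invariant set.

(iii) Write $\beta(z,h)=(z',h')$. If $z'\neq z$, then some $\tau_{I,J}$ fixes $(z,h)$ and moves $(z',h')$. So $z'=z$ almost everywhere. Then $h'/h$ is a $\Lambda$-invariant function, and it is constant by (ii).
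\end{proof}

Let $K$ be the kernel of $SL_2(\Z_3)\to SL_2(\Z/3\Z)$, where $\Z_3$ is the ring of $3$-adic integers, and let $m$ be its Haar probability measure. The only scalar matrix in $K$ is $1$. The group $\Gamma=K\cap SL_2(\Z)$ is free of finite rank and dense in $K$. By Selberg's theorem, $\Gamma$ has property $(\tau)$ with respect to congruence subgroups (see \cite[Chapter 4]{L}). Thus there are a finite set $F\subseteq\Gamma$ and $\kappa>0$ such that
\begin{equation}\label{eq:gap}
\max_{\gamma\in F}m(\gamma A\,\triangle\,A)\geq\kappa\,m(A)(1-m(A))\quad\text{for all Borel sets }A\subseteq K.
\end{equation}

\begin{lem}\label{lem:G}
There is a sequence $a_n\to1$ in $K$ such that the groups $G=\langle\Gamma,a_1,a_2,\dots\rangle$ and $N=\langle\Gamma,a_2,a_4,\dots\rangle$ have the following properties.

(i) A free basis of $\Gamma$ together with the $a_n$ is a free basis of $G$.

(ii) If $p\in GL_2(\Q_3)$ and $p(N\cap K_0)p^{-1}\subseteq G$ for an open subgroup $K_0$ of $K$, then $p\in\Q_3^\times G$.
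\end{lem}
\begin{proof}
We use a standard genericity argument. Consider $w(x)=g_0x^{n_1}g_1\cdots x^{n_l}g_l$, where $l\geq1$, $n_i\neq0$, $g_i\in GL_2(\Q_3)$, and $g_1,\dots,g_{l-1}$ are not scalar. Take a nilpotent matrix $J$ of rank one whose image is invariant under none of $g_1,\dots,g_{l-1}$. Then $w(1+sJ)$ is a polynomial in $s$ whose leading coefficient is a non-zero multiple of $g_0Jg_l$. So $w$ is not identically scalar on $SL_2$. Non-empty open subsets of $K$ are Zariski dense in $SL_2$, so the closed set $\{x\in K:w(x)\text{ is scalar}\}$ is nowhere dense.

Let $k_n$ be the countable field generated by the entries of $a_1,\dots,a_n$, with $k_0=\Q$. By the Baire category theorem we can choose $a_n\to1$ inductively so that $w(a_{n+1})$ is not scalar for any such $w$ with coefficients in $GL_2(k_n)$. By induction, for every $n$ the subgroup of $PGL_2(\Q_3)$ generated by $PGL_2(k_n)$ and $a_{n+1},a_{n+2},\dots$ is the free product
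\begin{equation}\label{eq:free}
PGL_2(k_n)*\langle a_{n+1}\rangle*\langle a_{n+2}\rangle*\cdots
\end{equation}
with infinite cyclic factors $\langle a_i\rangle$. The case $n=0$ gives (i).

Let $p$ be as in (ii). Since $\Gamma\cap K_0$ is finitely generated, $p(\Gamma\cap K_0)p^{-1}$ lies in $G_n=\langle\Gamma,a_1,\dots,a_n\rangle$ for some $n$. Since $\Gamma\cap K_0$ spans $M_2(\Q)$, conjugation by $p$ preserves $M_2(k_n)$. By the Skolem--Noether theorem, the image $\bar p$ of $p$ in $PGL_2(\Q_3)$ lies in $PGL_2(k_n)$. Take an even $i>n$ with $a_i\in K_0$. Then $\bar pa_i\bar p^{-1}$ lies in $G=G_n*\langle a_{n+1}\rangle*\cdots$, and uniqueness of normal forms in \eqref{eq:free} gives $\bar p\in G_n$.
\end{proof}

The first half of the next proof is Ioana's spectral gap argument for profinite actions \cite{I}.

\begin{lem}\label{lem:rigid}
Let $\theta:K\to K$ be a Borel map with $\theta(\gamma x)\in G\theta(x)$ for all $\gamma\in N$ and $x\in K$. Then either $\theta$ maps a conull set into one coset $Gw$, or there is a unique $q\in K$ such that $\theta(x)\in Gxq$ almost everywhere.
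\end{lem}
\begin{proof}
For $\gamma\in F$ and $t\in K$, put $c(\gamma,x)=\theta(\gamma x)\theta(x)^{-1}\in G$ and $u_t(x)=\theta(x)^{-1}\theta(xt)$. We have $u_t(\gamma x)=u_t(x)$ whenever $c(\gamma,xt)=c(\gamma,x)$. As $G$ is countable, the measure of the set where this fails tends to $0$ as $t\to1$. By \eqref{eq:gap} there is an open subgroup $K_0$ such that, for $t\in K_0$, no set $u_t^{-1}(B)$ has measure in $[1/4,3/4]$. Taking for $B$ unions of cosets of smaller and smaller open subgroups, we see that $u_t$ has a single value $\chi(t)$ on a set of measure at least $3/4$. The identity $u_{st}(x)=u_s(x)u_t(xs)$ shows that $\chi:K_0\to K$ is a homomorphism. It is continuous because $u_t\to1$ in measure as $t\to1$.

For $t\in K_0$, the set of $x$ with $\theta(xt)\in G\theta(x)\chi(t)$ is $\Gamma$-invariant and has positive measure, so it is conull. By Fubini's theorem some $x_0\in K_0$ belongs to it for almost every $t$. With $w=\theta(x_0)\chi(x_0)^{-1}$ we obtain
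$$
\theta(x)\in Gw\chi(x)\quad\text{for almost every }x\in K_0.
$$
A continuous homomorphism of $3$-adic Lie groups is analytic, and near $1$ it is determined by its differential. The Lie algebra $\mathfrak{sl}_2(\Q_3)$ is simple, with automorphism group $PGL_2(\Q_3)$. So after shrinking $K_0$, either $\chi$ is trivial or $\chi(x)=vxv^{-1}$ for some $v\in GL_2(\Q_3)$. Since $\Gamma K_0=K$, the first case gives the first alternative.

In the second case put $p=wv$, so that $\theta(x)\in Gpxv^{-1}$ almost everywhere on $K_0$. Comparing $x$ with $\gamma x$ gives $p\gamma p^{-1}\in G$ for all $\gamma\in N\cap K_0$. By Lemma \ref{lem:G}, $p\in\zeta G$ for a scalar $\zeta$. With $q=\zeta v^{-1}$ we have $\theta(x)\in Gxq$ almost everywhere on $K_0$, and hence on $K$. This forces $q\in K$.

If $q'$ has the same property, then $xq'q^{-1}x^{-1}\in G$ almost everywhere, so it is constant on a set of positive measure. The centralizer of $q'q^{-1}$ in $K$ therefore has positive measure, and is open. Hence $q'q^{-1}$ is scalar, and $q'=q$.
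\end{proof}

By Lemma \ref{lem:G} (i) there is a surjective homomorphism $\pi:G\to\Lambda$ that is trivial on $N$. Let $G$ act on $\Omega=K\times Y$ by $g(x,y)=(gx,\pi(g)y)$. This action is free and preserves $m\times\nu$. It is minimal, because $\Gamma$ is dense in $K$ and $\Lambda$ acts minimally on $Y$. Let $\cR$ be the restriction of its orbit equivalence relation to the Cantor set
$$
X=K\times\Sigma\times\{1\},
$$
and let $\mu$ be the restriction of $m\times\nu$ to $X$. Then $\cR$ is minimal. An $\cR$-invariant probability measure is invariant under $\Gamma$, and hence under $K$. So it is the product of $m$ with a measure on $\Sigma$, which must give equal mass to disjoint intervals of equal length. Thus $M(\cR)=\{\mu\}$. Clopen subsets of $K$ have rational measure, so $E(\cR)=E$.

The next lemma is a topological counterpart, in our situation, of Hjorth's result \cite{H} that ergodic treeable relations of infinite cost come from free actions of $\mathbb{F}_\infty$.

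\begin{lem}\label{lem:action}
There is a retraction $\rho:\Omega\to X$ that agrees locally with elements of $G$. Moreover $\cR=\cR_{\mathbb{F}_\infty,\varphi}$ for a free action $\varphi$ of $\mathbb{F}_\infty$ on $X$ by homeomorphisms.
\end{lem}
\begin{proof}
A countable family of homeomorphisms between clopen subsets of $X$ defines a graph, with one edge from $x$ to $f(x)$ for each member $f$ and each $x$ in its domain. Call the family a \textit{basis} if this graph is a forest, without loops or multiple edges, whose components are the $\cR$-classes. We need an infinite basis consisting of homeomorphisms of $X$.

The free basis $S$ of $G$ in Lemma \ref{lem:G} makes each orbit in $\Omega$ a tree. Let $s_1,s_2,\dots$ list every element of $S\cup S^{-1}$ infinitely often. Put $\Omega_0=X$ and $\Omega_n=\Omega_{n-1}\cup s_n\Omega_{n-1}$. These compact open sets exhaust $\Omega$, by minimality. For $\omega\in\Omega_n\setminus\Omega_{n-1}$, mark the edge between $\omega$ and $s_n^{-1}\omega$. Each $\omega$ is joined by marked edges to exactly one point $\rho(\omega)$ of $X$, and $\rho$ agrees locally with elements of $G$.

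Contracting the marked edges gives a forest on $X$ whose components are the $\cR$-classes. For $s\in S$, the set of $\omega$ for which the edge $(\omega,s\omega)$ is unmarked is clopen. Partition it into compact open sets $C$ on which $\rho$ and $\rho\circ s$ are given by fixed elements of $G$. The maps $\rho(\omega)\mapsto\rho(s\omega)$, $\omega\in C$, form a basis. Since $a_{2n}X=X$, we may take $X$ as one of the sets $C$ for $s=a_{2n}$. Thus we have a basis consisting of the homeomorphisms $a_{2n}|_X$ and countably many other maps $f_i:A_i\to B_i$. The $f_i$ have no fixed points, so after subdividing we may assume $A_i\cap B_i=\emptyset$.

Since $a_{2n}\to1$ and $\pi(a_{2n})=1$, each $A_i$ is invariant under all but finitely many $a_{2n}$. So we can choose among the $a_{2n}|_X$ pairwise distinct elements $b_{i,l}$, $l\geq1$, with $b_{i,l}A_i=A_i$. Let $\sigma_i:X\setminus A_i\to X\setminus B_i$ be $f_i^{-1}$ on $B_i$ and the identity elsewhere. Define homeomorphisms of $X$ by
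$$
t_{i,0}=\begin{cases}f_i&\text{on }A_i,\\ \sigma_i\circ b_{i,1}&\text{on }X\setminus A_i,\end{cases}
\qquad
t_{i,l}=\begin{cases}b_{i,l}&\text{on }A_i,\\ b_{i,l+1}&\text{on }X\setminus A_i\end{cases}\quad(l\geq1).
$$
Replace all $f_i$ and $b_{i,l}$ by these maps. The only change in the graph is that some edges of $b_{i,1}$ have one end moved along an edge of $f_i$. The subforest formed by the edges of the $f_i$ is unchanged, and so is the graph obtained by contracting it. Hence the new family is again a basis.
\end{proof}

\begin{thm}\label{thm:free}
For every countable subgroup $H$ of $\R_+^\times$ there is a uniquely ergodic free Cantor minimal $\mathbb{F}_\infty$-system with
$$
\cF(\cR_{\mathbb{F}_\infty,\varphi})=H.
$$
Moreover $E(\cR_{\mathbb{F}_\infty,\varphi})$ can be taken to be any countable subfield of $\R$ containing $H$.
\end{thm}
\begin{proof}
By Lemma \ref{lem:action} it suffices to prove $\cF(\cR)=H$.

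Let $t\in H$ with $t<1$. The map $(x,z,h)\mapsto(x,z,ht)$ commutes with $G$ and sends $X$ onto $K\times\Sigma\times\{t\}$. By Lemma \ref{lem:Y} (i), we can partition $\Sigma$ into finitely many intervals $I$ such that some element of $G$ maps $K\times I\times\{t\}$ onto $K\times tI\times\{1\}$. So $\cR\sim\cR|_U$ for $U=K\times[0,t)\times\{1\}$, and $t\in\cF(\cR)$. As $\cF(\cR)$ is a group, it contains $H$.

Conversely, let $\alpha:X\to U\subseteq X\times\{1,\dots,n\}$ be an orbit equivalence from $\cR$ to $\cR^n|_U$. By unique ergodicity, $\alpha$ multiplies the measure by $\lambda=\mu\times\delta(U)$. Let $\tilde\alpha:\Omega\to X\subseteq\Omega$ be $\alpha\circ\rho$ followed by the projection to $X$. Two points of $\Omega$ lie in the same orbit if and only if their images under $\tilde\alpha$ do. We shall also use that two points of one orbit with the same $K$-coordinate are equal.

For $y\in Y$, let $\theta_y(x)$ be the $K$-coordinate of $\tilde\alpha(x,y)$. Lemma \ref{lem:rigid} applies to $\theta_y$. Suppose that the first alternative holds. Then for almost every $x$, the orbit of $\tilde\alpha(x,y)$ contains a unique point of the form $(w,\eta(x))$. The Borel map $\eta$ is $\Gamma$-invariant, hence essentially constant. So a conull subset of $K\times\{y\}$ lies in one orbit, which is absurd.

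Therefore, for every $y$, there is a unique $q_y\in K$ with $\theta_y(x)\in Gxq_y$ for almost every $x$. The map $y\mapsto q_y$ has Borel graph, so it is Borel. Since $\theta_{\pi(g)y}(gx)\in G\theta_y(x)$, uniqueness gives $q_{\pi(g)y}=q_y$. By Lemma \ref{lem:Y} (ii), $q_y$ is almost everywhere equal to a constant $q$.

Hence for almost every $\omega=(x,y)$, the orbit of $\tilde\alpha(\omega)$ contains a unique point of the form $(xq,\beta(\omega))$. The map $\beta$ is Borel, and by uniqueness $\beta(g\omega)=\pi(g)\beta(\omega)$ for $g\in G$. Taking $g\in\Gamma$ shows that $\beta$ essentially depends only on $y$. By Lemma \ref{lem:Y} (iii) there is $t\in H$ such that
$$
\tilde\alpha(x,z,h)\in G(xq,z,ht)\quad\text{almost everywhere.}
$$
So there are a set $B\subseteq X$ of positive measure, $g\in G$ and $i\leq n$ such that $\alpha(x,z,1)=(g(xq,z,t),i)$ on $B$. This map multiplies the measure by $t$. Therefore $\lambda=t\in H$.
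\end{proof}

\section{Examples}\label{sec:examples}
We first consider odometers.

\begin{ex}
Let $G$ be a countably infinite amenable group, and let $G_1\supseteq G_2\supseteq\cdots$ be normal subgroups of finite index with trivial intersection. The translation action $\varphi$ on $\varprojlim G/G_n$ is free, minimal and uniquely ergodic, and $E(\cR_{G,\varphi})=\bigcup_n[G:G_n]^{-1}\Z$. By Theorem \ref{thm:amenable}, $\cF(\cR_{G,\varphi})$ is generated by the primes whose exponent in $[G:G_n]$ is unbounded.

If $G$ is the first Grigorchuk group, then all finite quotients are $2$-groups, so $\cF(\cR_{G,\varphi})=\{2^n:n\in\Z\}$. For $\Z\wr\Z$ acting on its profinite completion we obtain $\Q_+^\times$. Both groups are finitely generated and have infinite asymptotic dimension, so Corollary \ref{cor:dad} does not apply. We do not know whether these systems are orbit equivalent to $\Z$-systems.
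\end{ex}

Next we consider Denjoy systems of groups that need not be finitely generated.

\begin{ex}
Let $E$ be a countable dense subgroup of $\R$ containing $1$, and disconnect the circle $\R/\Z$ at every point of $G=E/\Z$. The rotations by $G$ define a uniquely ergodic Cantor minimal $G$-system with $E(\cR_{G,\varphi})=E$. By Corollary \ref{cor:dad} it is orbit equivalent to a $\Z$-system. If $E$ is the ring of all real algebraic integers, then $\cF(\cR_{G,\varphi})$ is the group of all positive algebraic units.
\end{ex}

\begin{ex}
By Theorem \ref{thm:free}, there is a uniquely ergodic Cantor minimal $\mathbb{F}_\infty$-system with $E(\cR_{\mathbb{F}_\infty,\varphi})=\Q$ and fundamental group $\{9^n:n\in\Z\}$. So \eqref{eq:main} fails without amenability. A unital ring in which $9$ is invertible also has $3$ as a unit. Hence, by Corollary \ref{cor:ring}, this fundamental group does not occur for any amenable group.
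\end{ex}

\end{document}
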